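\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}

\newtheorem{Teo}{Theorem}[section]
\newtheorem{Prop}[Teo]{Proposition}
\newtheorem{Lema}[Teo]{Lemma}
\newtheorem{Cor}[Teo]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Teo]{Definition}
\newtheorem{Ex}[Teo]{Example}
\newtheorem{Rem}[Teo]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\Kh}{\operatorname{Kh}}

\begin{document}

\title{Mutation invariance of Khovanov homology along arborescent tangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract}\,
We prove that the Khovanov homology of a knot, with coefficients in any field, is preserved by every Conway mutation whose sphere bounds an arborescent tangle on one side. The tangle on the other side is arbitrary, and the result holds for the whole Bar-Natan complex. The proof deforms the gluing of the two tangles, and uses a restriction on the immersed curves that tangles of different connectivity can share.

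\bigskip
\noindent\textbf{Keywords:} Khovanov homology, Conway mutation, arborescent tangle, Bar-Natan complex, immersed curve.

\section{Introduction}

Near the ends of its quantum range, Khovanov homology \cite{Kho} can be read from graphs. This was done for the extreme degree in \cite{GMS}. Przytycki and Silvero \cite{PS} then showed that the almost-extreme complex of an $A$-adequate diagram depends only on the number of crossings and on two features of the state graph: whether it is bipartite, and its cyclomatic number once parallel edges are merged. These data do not change under a Whitney flip, which is what Conway mutation does to a state graph. The Jones polynomial does not change either. It is a long-standing question whether the same is true of the whole Khovanov homology of a knot.

Wehrli \cite{W1} found mutant links with different Khovanov homology, using a mutation that does not preserve components. For knots, Bar-Natan \cite{BN2} proposed a strategy, and Wehrli \cite{W2} and Bloom \cite{Bl} proved invariance in characteristic two. Kotelskiy, Watson and Zibrowius proved invariance of Bar-Natan homology in characteristic two and of the Rasmussen invariants \cite{KWZ1}, and recently of \emph{reduced} Khovanov homology over every field \cite{KWZ2}. Outside characteristic two the reduced groups alone do not determine the unreduced ones, so these results leave open the question for Khovanov's original homology over $\mathbb Q$.

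Our main result answers it for Conway's arborescent (or algebraic) tangles \cite{Co}, those built from crossings by tangle sums.

\begin{Teo}\label{main}
Let $K$ and $K'$ be knots related by any of the three mutations along a Conway sphere. Suppose that at least one of the two tangles bounded by the sphere is arborescent. Then, for every field $\kk$, the reduced Bar-Natan complexes of $K$ and $K'$ are homotopy equivalent as bigraded complexes over $\kk[H]$. In particular,
$$\Kh^{i,j}(K;\kk)\cong \Kh^{i,j}(K';\kk)\qquad\text{for all } i,j.$$
\end{Teo}

This does not settle the question completely. We do not treat spheres with non-arborescent tangles on both sides, and over $\Z$ we obtain the number of torsion summands but not their orders (Corollary \ref{integral}).

Mutation changes the complex of a tangle only by signs \cite{KWZ1}. We place these signs in a three-dimensional torus of rescalings, and prove that the homology of the knot equals that of a generically rescaled gluing. A tangle sum commutes with a one-parameter group of rescalings, but the group depends on the direction of the sum. Proposition \ref{geography} lets us pass from one such group to another, and so makes an induction on the tangle possible.

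In characteristic two the theorem follows from \cite{KWZ1,W2}, and its conclusion is insensitive to field extensions. Hence we assume throughout that $\kk$ is algebraically closed and that $2\neq0$ in $\kk$.

The paper is organized as follows. Section \ref{algebra} introduces balanced curves and jumps. Section \ref{tangles} recalls the complex of a Conway tangle and studies the effect of sliding a dot. In Section \ref{curves} we describe the closed curves shared by tangles of different connectivity. Section \ref{rigid} shows that arborescent tangles have no jumps, and Section \ref{proof} deduces Theorem \ref{main}.

\section{Balanced curves and jumps}\label{algebra}

Let $\B$ be the path algebra over $\kk$ with two vertices $\bullet$ and $\circ$, a loop $x$ at $\bullet$, a loop $z$ at $\circ$, and an arrow $S$ in each direction, modulo $xS=Sx=zS=Sz=0$. Write $y=S^2$. The elements $x,y,z$ are central and their pairwise products vanish. We put $H=x+y+z$. The quantum degree of $S$ is $-1$, and that of $x$ and $z$ is $-2$.

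A \emph{complex} is a bigraded complex of projective $\B$-modules, bounded above and with finitely many generators in each homological degree. It is \emph{minimal} if its differential has no invertible entries. Every complex is homotopy equivalent to a minimal one, unique up to isomorphism. Two complexes \emph{agree above $-N$} if their minimal models are isomorphic in homological degrees $\geq -N$. In that case they have the same direct summands supported in degrees $>-N$.

Bounded complexes are described by curves in the four-punctured sphere. We view this surface as the quotient of $\mathbb R^2\smallsetminus\Z^2$ by the half-turns about lattice points. Lattice points are called \emph{pegs}, and they have four types:
$$*=(\text{even},\text{even}),\quad x=(\text{odd},\text{even}),\quad y=(\text{odd},\text{odd}),\quad z=(\text{even},\text{odd}).$$
The horizontal and vertical lines through the $*$-pegs form a grid. Each cell has a $y$-peg at its center, $x$-pegs at the midpoints of its horizontal sides, and $z$-pegs at those of its vertical sides. Thicken each side to a thin bigon. A curve in minimal position defines a minimal complex as follows.
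\begin{itemize}
\item[(i)] Its generators are the intersections with the boundaries of the bigons, of type $\bullet$ for horizontal sides and $\circ$ for vertical sides.
\item[(ii)] A piece of curve making $n$ half-turns about the peg of a bigon gives an arrow $x^n$ or $z^n$. A piece making $\ell$ quarter-turns about the peg of a cell gives an arrow $S^\ell$.
\item[(iii)] Each arrow is directed so that its peg lies on its left.
\end{itemize}
A closed curve also carries a local system, that is, an invertible matrix placed on one of its arrows.

\begin{Teo}[{\cite[Theorem 1.5 and the pairing formula of Section 5]{KWZ1}}]\label{classification}
Every bounded complex is homotopy equivalent to a direct sum of complexes of arcs and of primitive closed curves with local systems. The curves are unique up to homotopy and the local systems up to conjugacy. If $W$ is a closed curve and $W'$ is a curve not homotopic to it, then $\dim H_*\Mor(W',W)$ is the minimal intersection number of the two curves times the ranks of their local systems.
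\end{Teo}

\begin{Def}
Let $W$ be an oriented closed curve and $p\in\{x,y,z\}$. We denote by $e_p(W)$ the total exponent of $p$ in the arrows of $W$, counting backward arrows negatively and counting $S$ as $y^{1/2}$. The curve is \emph{balanced} if $e_x=e_y=e_z=0$.
\end{Def}

Up to a common sign, $e_p(W)$ is the algebraic intersection number of $W$ with an arc from the puncture $*$ to the puncture $p$. The quantum grading forces
\begin{equation}\label{sumzero}
e_x(W)+e_y(W)+e_z(W)=0 .
\end{equation}

For $\lambda\in\kk^\times$, let $\tau_p^\lambda$ be the automorphism of $\B$ that multiplies $p$ by $\lambda$ and fixes the other two of $x,y,z$. (For $p=y$ it rescales one of the two arrows $S$.) It preserves the complex of an arc up to isomorphism. It sends a closed curve $W$ to $W_\mu$ with $\mu=\lambda^{e_p(W)}$, where $W_\mu$ denotes $W$ with its local system multiplied by $\mu$.

For $a\in\{x,z\}$, give weight one to $a$ and weight zero to the other arrows of the quiver. A complex is \emph{$a$-gradable} if its generators can be given weights so that the differential is homogeneous of weight zero. Such a complex is isomorphic to all its images under $\tau_a^\lambda$. Arcs and balanced closed curves are $a$-gradable.

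Let $E$ be a bounded complex and $C$ any complex. In each bidegree, $\Mor(E,\tau^\lambda_pC)$ is finite-dimensional, and its differential is a matrix of Laurent polynomials in $\lambda$. So in each bidegree the dimension of its homology takes its smallest value for all but finitely many $\lambda$. We call this the \emph{generic} value.

\begin{Def}
The pair $(E,C)$ has a \emph{$p$-jump} if, in some bidegree, $\dim H_*\Mor(E,C)$ is larger than the generic value of $\dim H_*\Mor(E,\tau_p^\lambda C)$.
\end{Def}

A pair of direct sums has a $p$-jump if and only if some pair of summands has one.

\begin{Lema}\label{jumps}
Let $W'$ and $W$ be curves.
\begin{enumerate}
\item The pair $(W',W)$ has a $p$-jump if and only if $W$ is closed, $W'$ is homotopic to $W$, $e_p(W)\neq0$, and the bigraded dimension of $H_*\Mor(W',W_\mu)$ is not generic at $\mu=1$.
\item If $W$ is closed and $e_p(W)\neq 0$, then $(W,W)$ has a $p$-jump.
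\end{enumerate}
\end{Lema}

\begin{proof}
Part (1) follows from Theorem \ref{classification} and the description of $\tau_p^\lambda W$.

For (2), suppose there is no jump. Then $\Mor(W,W_\mu)$ has free homology over the local ring of $\kk[\mu^{\pm1}]$ at $\mu=1$. The identity of $W$ therefore extends to a family of chain maps $W\to W_\mu$, and these are isomorphisms for all but finitely many $\mu$. This contradicts the uniqueness of the local system.
\end{proof}

\section{Khovanov homology of Conway tangles}\label{tangles}

We use Bar-Natan's category of dotted cobordisms \cite{BN1} for the Frobenius algebra $\kk[t][X]/(X^2-t)$. A \emph{Conway tangle} has four ends and may have closed components. We number the ends cyclically $1,2,3,4$ and identify them with the punctures $*,z,y,x$, in this order. A tangle has \emph{type $p$} if the strand starting at $*$ ends at $p$.

Let $\bullet$ and $\circ$ be the crossingless tangles of types $z$ and $x$. Their endomorphism algebra is $\B$ \cite[Theorem 1.1]{KWZ1}. Here $S$ is the saddle and, if $X_i$ is the dot at the $i$-th end,
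\begin{equation}\label{dots}
z=X_1-X_2,\qquad x=X_1-X_4,\qquad y=X_1+X_3,\qquad H=2X_1 .
\end{equation}
(In the notation of \cite{KWZ2}, $D=-x-z$ and $\mathtt G=H$.) After delooping, the cube of resolutions of a tangle $T$ becomes a bounded complex $C(T)$. We refer to its summands in Theorem \ref{classification} as the \emph{curves of $T$}. Overall grading shifts are ignored until Section \ref{proof}.

If $\overline Y$ is the mirror image of a tangle $Y$, then $\Mor(C(Y),C(T))$ is the complex of the closed diagram $\overline Y\cup T$. Regarded over $\kk[H]$, this is the reduced Bar-Natan complex \cite[Theorem 1.9]{KWZ1}. Setting $H=0$ gives reduced Khovanov homology, and setting $H^2=4t=0$ gives unreduced Khovanov homology.

Let $Y\#J$ be obtained by tying a knot $J$ in $Y$ next to the end $*$. Then $C(Y\#J)$ is the tensor product over $\kk[H]$ of $C(Y)$ with the reduced Bar-Natan complex of $J$. If the latter has a summand $\kk[H]\xrightarrow{H^n}\kk[H]$, then $\Cone(H^n\colon C(Y)\to C(Y))$ is a summand of $C(Y\#J)$. For $n=1$ we can take $J$ to be the trefoil.

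We need two results of Kotelskiy, Watson and Zibrowius, valid over any field.

\begin{Teo}[\cite{KWZ2}]\label{kwz}
Let $T$ be a Conway tangle.
\begin{enumerate}
\item Twisting the ends $2,3,4$ of $T$ by a braid changes the underlying curves of $C(T)$ and of $\Cone(H\colon C(T)\to C(T))$ by the corresponding mapping class.
\item Every curve of $\Cone(H\colon C(T)\to C(T))$ is linear: it has a lift to $\mathbb R^2\smallsetminus\Z^2$ that can be homotoped to follow a straight line of rational slope, without turning back.
\end{enumerate}
\end{Teo}

The mapping classes in (1) lift to the elements of $SL_2(\Z)$. We call such a twist a \emph{change of frame}. It permutes the types of pegs and the types of tangles in the same way.

\subsection{Tangle sums}
Two tangles can be summed in two directions. In one of them $\circ$ is the unit, and we set $a=z$. In the other $\bullet$ is the unit, and we set $a=x$. Either sum extends to a bilinear functor on cobordisms, and so to complexes, with $C(T_1+T_2)\simeq C(T_1)+C(T_2)$.

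\begin{Lema}\label{sumgrading}
The sum of two $a$-gradable complexes is $a$-gradable.
\end{Lema}

\begin{proof}
By symmetry let $a=z$. It is enough to check that summing a morphism with an identity morphism, on either side, preserves weights. Summing with the identity of $\circ$ changes nothing. Summing $z=X_1-X_2$ with the identity of $\bullet$ gives zero, because both dots then lie on the same sheet. Summing $S$ or $x$ with the identity of $\bullet$ gives, after delooping, a matrix of endomorphisms of $\bullet$. These all have weight zero.
\end{proof}

\subsection{Sliding dots}
Let $C$ be the cube complex of a tangle or link diagram. Let $U$ and $V$ each be plus or minus the dot on some edge of the diagram. Since $U^2=V^2$, we can form the total complex
$$C\{U,V\}=\Big[\ \cdots\xrightarrow{U+V}C_3\xrightarrow{U-V}C_2\xrightarrow{U+V}C_1\xrightarrow{U-V}C_0\ \Big],$$
where the $C_j$ are shifted copies of $C$ and $C_0=C$. We filter it by the subcomplexes $C_0\oplus\dots\oplus C_{2i}$. The graded pieces are $C$ and shifted copies of $\Cone(U+V)$.

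If $V=\pm X_e$, and $e'$ is the edge opposite to $e$ at a crossing, we say that $V'=\mp X_{e'}$ is obtained by \emph{sliding} $V$. The homotopy in the next proof is well known \cite{BN2,W2,HN}, and the lemma is a form of the basepoint invariance of the $A_\infty$-module structure in \cite{LS}.

\begin{Lema}\label{slide}
Sliding $V$ changes $C\{U,V\}$ by a filtered isomorphism that commutes with all dots. Consequently, if $V$ can be slid to $U$, then $U-V$ is null-homotopic on $C$, and $C\{U,V\}$ is isomorphic to the direct sum of its graded pieces. The pieces other than $C$ are then isomorphic to shifts of $\Cone(2U)$.
\end{Lema}

\begin{proof}
Let $h$ be the reverse saddle at the crossing, with a suitable sign. Neck cutting gives $dh+hd=V-V'$. The map $h$ commutes with dots. Moreover $(V+V')h=0$, since $e$ and $e'$ lie on the same component of the saddle.

Give $C_j$ the differential $(-1)^jd$, and write the map $C_{j+1}\to C_j$ as $U-(-1)^jV$. Let $\Phi$ be the identity plus the maps $-h\colon C_{j+1}\to C_j$. For $\Phi$ to be a chain map $C\{U,V\}\to C\{U,V'\}$ we need $dh+hd=V-V'$ on the components $C_{j+1}\to C_j$, and $(V+V')h=0$ on the components $C_{j+2}\to C_j$. Both hold. The map $\Phi$ is filtered and unipotent, hence a filtered isomorphism.

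Finally, the maps $U-V$ vanish when $V=U$, so the filtration of $C\{U,U\}$ splits.
\end{proof}

The proof uses only the stated identities between $d$, $h$ and the dots. It therefore also applies to $\Mor(C,C')$, for any complex $C'$, and to iterates of the construction.

For any complex $C$ over $\B$ and $p\in\{x,y,z\}$, we write
$$C^p=\big[\ \cdots\xrightarrow{H-p}C\xrightarrow{\ p\ }C\xrightarrow{H-p}C\xrightarrow{\ p\ }C\ \big].$$
By \eqref{dots}, this is $C\{X_1,V\}$ with $V=X_4,-X_3,X_2$ for $p=x,y,z$, respectively. A strand passes through crossings an even number of times if it joins adjacent ends, and an odd number of times otherwise. So in a tangle of type $p$ the dot $V$ slides to $X_1$, and we obtain the following.

\begin{Cor}\label{nullp}
If $T$ has type $p$, then $p$ acts null-homotopically on $C(T)$, and $C(T)$ is a summand of $C(T)^p$.
\end{Cor}

For the other values of $p$, the complex $C(T)^p$ is a limit of complexes of tangles.

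\begin{Lema}\label{approx}
Let $T$ have type $c$ and let $p\neq c$. For every $N$ there is a tangle of type $p$ whose complex agrees with $C(T)^p$ above $-N$.
\end{Lema}

\begin{proof}
By symmetry assume $c\neq x$. Sum $T$, on the side of the ends $1$ and $4$, with a column of $n$ crossings. With the appropriate handedness, the complex of the column consists of one copy of the non-unit crossingless tangle followed by $n$ copies of the unit. The maps between the latter are alternately $X_1-X_4$ and $X_1+X_4$, starting with the first \cite[Section 6.2]{Kho}.

For $n$ large and even, the sum has type $x$, and its complex agrees above $-N$ with $C(T)\{X_1,X_4\}=C(T)^x$. For $n$ large and odd, it agrees with $C(T)\{X_1,-X_4\}$. If $c=z$, the sum then has type $y$, and $-X_4$ slides to $-X_3$. If $c=y$, the sum has type $z$, and $-X_4$ slides to $X_2$. Lemma \ref{slide} finishes the proof.
\end{proof}

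\section{Curves shared by tangles of different types}\label{curves}

We pull closed curves tight in the flat metric, as in \cite[Section 7.1]{HRW}. A curve that then touches no peg is translated until it does. A curve encircling a single puncture admits no homological grading, so the result is a polygonal path. It consists of \emph{steps}, which are segments joining two pegs and containing no other. The two ends of a step have different types.

Between consecutive steps the curve sweeps an angle $\theta\geq\pi$ around the common peg, on one side of it. The visit is a \emph{corner} if $\theta>\pi$, and is \emph{straight} otherwise. A tight curve, pushed slightly off the pegs, forms no bigon with a segment between two pegs. Its complex can therefore be read off from it directly.

\begin{Lema}\label{nocorner}
Let $W$ be a closed curve of a tangle $T$ of type $p$. If $p$ is $x$ or $z$, then every arrow $p^n$ of $W$ has $n=1$. In all cases, $W$ has no corner at a $p$-peg.
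\end{Lema}

\begin{proof}
Let $p=z$. By Corollary \ref{nullp}, $z\cdot\mathrm{id}=dh+hd$ on $W$. Set $S=x=0$. At a generator incident to an arrow $z^n$, the diagonal entry of the right-hand side is divisible by $z^n$. Hence $n=1$. The case $p=x$ is the same.

For the last claim we may change the frame and assume $p=z$. The primitive vectors $v\equiv(0,1)\pmod 2$ have dense directions. So at a corner we can choose one such that the curve sweeps across both rays $\pm v$. A change of frame sending $v$ to $(0,1)$ preserves the type $z$ and produces an arrow $z^n$ with $n\geq2$, which is impossible.
\end{proof}

In \cite{KWZ2}, the type of a tangle is shown to constrain the slopes of the rational curves of odd length in $\Cone(H)$. The next lemma is a constraint of the same kind on each step of a curve of $C(T)$.

\begin{Lema}\label{nostep}
Let $W$ be a closed curve of a tangle $T$ of type $p$. Every step of $W$ with one end at a $p$-peg has its other end at a $*$-peg.
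\end{Lema}

\begin{proof}
Suppose not. After a change of frame, $p=z$ and $W$ has a horizontal step between a $z$-peg and a $y$-peg.

\smallskip\noindent\emph{Step 1: an algebraic constraint.}
Let $R=\operatorname{End}(\circ)=\kk[y,z]/(yz)$. The functor $\Mor(\circ,-)$ sends $\circ$ to $R$ and $\bullet$ to $R/z=\kk[y]$, and it sends $x$ to zero. The complex $[\cdots\xrightarrow{y}R\xrightarrow{z}R]$ is a free resolution of $R/z$. Therefore
$$\Mor(\circ,C(T)^z)\simeq\Mor(\circ,C(T))\otimes^{\mathbf L}_R R/z .$$
This is a complex of graded $\kk[y]$-modules, and hence is quasi-isomorphic to a sum of shifted cyclic $\kk[y]$-modules. By Corollary \ref{nullp} and the Krull--Schmidt theorem, the same is true, in the derived category of graded $R$-modules, of every summand of $\Mor(\circ,W)$.

For all large $i$, the space $\operatorname{Tor}_i^R(-,\kk)$ has dimension $1$ on $\kk[y]$ and dimension $2$ on $\kk[y]/y^j$, $j\geq1$. If all generators of $W$ were of type $\circ$, then $\Mor(\circ,W)$ would be a nonzero bounded minimal free complex, which is thus impossible. So $W$ has $x$-arrows, and we put the local system on one of them.

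Deleting the $x$-arrows cuts $W$ into \emph{runs}. A run is a path with a generator $\bullet$ at each end and generators $\circ$ in between. Its arrows are alternately powers of $S$ and $z$, the latter with exponent one by Lemma \ref{nocorner}. Each run gives a summand $M$ of $\Mor(\circ,W)$. Since $M$ has only two non-free terms, its $\operatorname{Tor}$ groups have dimension at most $2$ in large degrees. We will see that $H_*(M)$ has finite length. It follows that
\begin{equation}\label{cyclic}
H_*(M)\text{ is a cyclic }\kk[y]\text{-module, supported in one homological degree.}
\end{equation}

\smallskip\noindent\emph{Step 2: the homology of a run.}
Call a generator $\circ$ a \emph{source} if both of its arrows leave it, and a \emph{sink} if both enter it. The subcomplex $zM$ is a sum of complexes $\kk[z]\xrightarrow{z}\kk[z]$, one for each $z$-arrow. The quotient $M/zM$ is a sum of complexes $\kk[y]\xrightarrow{y^j}\kk[y]$, one for each arrow $S^\ell$. Here $j=\lceil \ell/2\rceil$ if the arrow ends at $\circ$, and $j=\lfloor \ell/2\rfloor$ if it ends at $\bullet$.

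When an $S$-arrow ends where a $z$-arrow starts, the connecting homomorphism sends the generator of the corresponding $\kk[y]/y^j$ onto the homology $\kk$ of that $z$-arrow. It has no other nonzero components. So there is an exact sequence
$$0\to L\to H_*(M)\to L'\to0 .$$
The module $L$ has one summand $\kk$ for each source, one degree above that source. The module $L'$ has one summand for each $S$-arrow, in the degree of its target. This summand is $y\kk[y]/y^j$ if the target is the start of a $z$-arrow, and $\kk[y]/y^j$ otherwise.

Call an $S$-arrow \emph{productive} if its summand is nonzero. An arrow $S^\ell$ is productive whenever $\ell\geq3$, and whenever it ends at a sink. By \eqref{cyclic}, a run has at most one productive arrow and at most one source. If it has both, the productive arrow ends exactly one degree above the source.

\smallskip\noindent\emph{Step 3: two corners.}
Extend the given horizontal step in both directions through straight visits. Since $W$ has generators $\bullet$, not all its steps are horizontal. By Lemma \ref{nocorner} we obtain a segment containing at least one $z$-peg and ending at two distinct corners, both at $y$-pegs. Let $\sigma$ and $\sigma'$ be the $S$-arrows at these corners. They belong to the same run.

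Suppose the curve arrives at a corner from the west and sweeps an angle $\theta>\pi$ counterclockwise. It makes $\ell$ quarter-turns in the cell, where $\ell$ is an integer nearest to $2\theta/\pi$. So either $\ell\geq3$, or $\ell=2$ and the curve leaves through the east side, north of the $z$-peg. In the second case the $y$-peg is on its left and that $z$-peg is on its right, so the two arrows are oppositely directed.

The other cases are symmetric. Hence each of $\sigma,\sigma'$ is either productive, or is an arrow $S^2$ that starts at a source and points towards the segment.

By Step 2 we may assume that $\sigma$ is productive and that $\sigma'$ is not. Then $\sigma'$ starts at a source $g$. Its target is not a sink, so the directed path from $g$ through $\sigma'$ continues along a $z$-arrow. Follow this path as far as possible. Either it passes through $\sigma$, or it stops earlier at a sink, whose $S$-arrow is productive. In both cases a productive arrow ends at least two degrees above $g$. This contradicts Step 2.
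\end{proof}

\begin{Ex}
The curve $\bullet\xrightarrow{x+y}\bullet$ occurs in the tangle $\bullet$ with a trefoil tied in its marked strand. It is unbalanced, with $(e_x,e_y,e_z)=\pm(1,-1,0)$. Its steps join $x$-pegs to $y$-pegs, so by Lemma \ref{nostep} it occurs in no tangle of type $x$ or $y$, whatever its local system.
\end{Ex}

\begin{Prop}\label{geography}
Let $\gamma$ underlie a closed curve of a tangle $T$ of type $p$, and also a closed curve of a tangle of type $p'\neq p$. Then $\gamma$ is straight at every $*$-peg, and there is a type $r$ such that every step of $\gamma$ joins a $*$-peg to an $r$-peg. Moreover, $(e_x,e_y,e_z)$ is a permutation of $(m,m,-2m)$ for some integer $m$. In particular, $\gamma$ is balanced as soon as one of $e_x,e_y,e_z$ vanishes.
\end{Prop}

\begin{proof}
A step avoiding the $*$-pegs would have an end of type $p$ or $p'$. So by Lemma \ref{nostep} every step has an end at a $*$-peg.

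Suppose $\gamma$ has a corner at a $*$-peg. Choose a primitive vector $v$, congruent modulo $2$ to the $p$-pegs, such that $\gamma$ sweeps across both rays $\pm v$. We may also require that $v$ is not parallel to any of the finitely many lines given by Theorem \ref{kwz}(2) for $T$. Change the frame so that $v=(0,1)$ and $p'=x$. Then $\gamma$ crosses three consecutive grid edges around the $*$-peg. By Lemma \ref{nocorner}, applied to both tangles, it contains five consecutive, equally directed arrows labelled
$$z,\ S,\ x,\ S,\ z .$$

For a minimal complex, let $d_z,d_S,d_x$ be the matrices of coefficients of $z,S,x$ in the differential. An isomorphism of minimal complexes conjugates them simultaneously, so the vanishing of $\Omega=d_zd_Sd_xd_Sd_z$ is a homotopy invariant. We have just seen that $\Omega\neq0$ for $C(T)$.

The cone of $H$ on a minimal complex is minimal. Its matrices $d_z,d_S,d_x$ are block triangular, with the original ones on the diagonal up to sign. So $\Omega\neq 0$ for $\Cone(H)$ as well, and one of its curves contains the same five arrows. A lift of that curve crosses the same vertical grid line twice, on the two sides of a $*$-peg. This is impossible for a linear curve that is not vertical. Therefore $\gamma$ is straight at every $*$-peg.

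The two neighbours of a straight visit have the same type, which gives $r$. In the sphere, the two steps adjacent to a $*$-peg run out and back along the same arc. Thus $\gamma$ becomes null-homotopic when the punctures $*$ and $r$ are filled in. Its algebraic intersection number with an arc joining the other two punctures is then zero, so the corresponding two numbers $e$ are equal. The last claims follow from \eqref{sumzero}.
\end{proof}

\section{Arborescent tangles are rigid}\label{rigid}

\begin{Def}
A tangle $T$ is \emph{rigid} if $(C(Y),C(T))$ has no $p$-jump, for every $p$ and every tangle $Y$ whose type differs from that of $T$.
\end{Def}

By the previous section, it suffices to test a single $p$.

\begin{Lema}\label{onep}
Let $Y$ and $T$ have different types. If $(C(Y),C(T))$ has a $p$-jump for one $p$, then it has a $p$-jump for every $p$.
\end{Lema}

\begin{proof}
By Lemma \ref{jumps}(1), the jump comes from a pair of homotopic closed curves with $e_p\neq0$. By Proposition \ref{geography}, all of $e_x,e_y,e_z$ are nonzero on these curves. Apply Lemma \ref{jumps}(1) again.
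\end{proof}

A rigid tangle may have unbalanced curves. The next result says that none of them survives in $C(T)^p$.

\begin{Prop}\label{sector}
Let $T$ be a rigid tangle of type $c$, and let $p\neq c$. Every closed curve that is a summand of $C(T)^p$ is balanced. Consequently, for every $N$ and $a\in\{x,z\}$, the complex $C(T)^p$ agrees above $-N$ with a bounded $a$-gradable complex.
\end{Prop}

\begin{proof}
Write $C=C(T)$, and let $W$ be such a summand. By Lemma \ref{approx}, $W$ is a curve of a tangle $Y$ of type $p$ whose complex agrees with $C^p$ in a large range of degrees.

Apply Lemma \ref{approx} again, to $Y$ and $c$. We obtain a tangle of type $c$ whose complex agrees in a large range with $(C^p)^c\cong(C^c)^p$. By Corollary \ref{nullp} the latter contains $C^p$ as a summand. So $W$ is also a curve of a tangle of type $c$, and Proposition \ref{geography} applies to it.

Suppose $W$ is unbalanced. Then $e_p(W)\neq0$, and $(C(Y),C^p)$ has a $p$-jump by Lemma \ref{jumps}(2).

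On the other hand, $\tau_p^\lambda$ rescales $p$ and fixes $H-p$, so $\tau_p^\lambda(C^p)\cong(\tau_p^\lambda C)^p$. The central elements $p$ and $H-p$ act on $\Mor(C(Y),\tau_p^\lambda C)$ through dots on $Y$. Slide along the marked strand of $Y$, which has type $p$. By Lemma \ref{slide}, for every $\lambda$ the complex $\Mor(C(Y),\tau_p^\lambda(C^p))$ is the direct sum of $\Mor(C(Y),\tau_p^\lambda C)$ and of shifted copies of
$$\Mor\big(\Cone(H\colon C(Y)\to C(Y)),\ \tau_p^\lambda C\big).$$
This cone is a summand of $C(Y\#J)$ for the trefoil $J$. Both $Y$ and $Y\#J$ have type $p\neq c$, so none of these terms jumps, by the rigidity of $T$. This contradiction shows that $W$ is balanced.

For the last claim, choose a tangle whose complex agrees with $C^p$ above $-N-1$. Write this complex as a sum of curves and discard the generators of degree less than $-N$. What remains is a sum of arcs and of closed curves that are summands of $C^p$. All of them are $a$-gradable.
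\end{proof}

\begin{Teo}\label{sumrigid}
If $T_1$ and $T_2$ are rigid and their sum $T$, in either direction, has no closed components, then $T$ is rigid.
\end{Teo}

\begin{proof}
Let $a\in\{x,z\}$ correspond to the direction of the sum, and let $Y$ be a tangle whose type differs from that of $T$. By Lemma \ref{onep} it is enough to show that $(C(Y),C(T))$ has no $a$-jump.

The two strands of $T$ lie on one component of the link $\overline Y\cup T$. Since $T$ has no closed components, so do the two strands of each $T_i$. Follow the link out of $T_i$ from the end $*$, and let $p_i$ be the end at which it first returns. Then $p_i$ differs from the type of $T_i$. Consider the sum of complexes
$$G=C(T_1)^{p_1}+C(T_2)^{p_2}.$$
It carries the product of the two filtrations. Let $G_{ij}$, for $i,j\geq0$, be its graded pieces, so that $G_{00}=C(T)$.

Fix a bidegree. For a complex $E$, let $P(\lambda;E)$ be the dimension of $H_*\Mor(C(Y),\tau_a^\lambda E)$ in that bidegree. Only finitely many $G_{ij}$ contribute to it. We make two observations.

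First, $P(\lambda;G)$ does not depend on $\lambda$. Indeed, by Proposition \ref{sector} and Lemma \ref{sumgrading}, $G$ agrees with an $a$-gradable complex in an arbitrarily large range.

Second, the filtration gives $P(\lambda;G)\leq\sum_{i,j}P(\lambda;G_{ij})$, and equality holds at $\lambda=1$. To see this, note that $\Mor(C(Y),G)$ is the cube complex of $\overline Y\cup T$ with two constructions $\{U_i,V_i\}$ applied to it. Here $U_i$ is the dot at the end $*$ of $T_i$, and $V_i$ is the signed dot at its end $p_i$. By the choice of $p_i$, each $V_i$ slides to $U_i$ along the link, outside $T_i$. So the filtration splits, by Lemma \ref{slide}.

For generic $\lambda$ we conclude that
$$P(1;G)=P(\lambda;G)\leq\sum_{i,j}P(\lambda;G_{ij})\leq\sum_{i,j}P(1;G_{ij})=P(1;G).$$
The second inequality holds term by term, so every term is an equality. In particular $P(\lambda;C(T))=P(1;C(T))$.
\end{proof}

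The \emph{arborescent} tangles form the smallest class that contains $\bullet$, $\circ$ and the two one-crossing tangles, and is closed under sums in both directions. This class contains all rational tangles and is closed under the three mutations.

\begin{Cor}\label{arbrigid}
Every arborescent tangle without closed components is rigid.
\end{Cor}

\begin{proof}
The complexes of the four generating tangles are arcs, so these tangles are rigid. If a sum has no closed components, then neither do its summands. Now use induction and Theorem \ref{sumrigid}.
\end{proof}

\section{Mutation invariance}\label{proof}

The three mutations permute the ends by $(12)(34)$, $(14)(23)$ and $(13)(24)$. Each identifies the cube of a tangle with that of its mutant, preserving saddles and permuting the dots $X_i$. Since $X_1+X_3=X_2+X_4$, formula \eqref{dots} shows that they act on $\B$ by $\tau_z^{-1}$, $\tau_x^{-1}$ and $\tau_x^{-1}\tau_z^{-1}$, respectively; compare \cite[Theorem 9.8]{KWZ1}. Hence a mutation preserves arcs and balanced curves, and replaces any other closed curve $W$ by $W$ or $W_{-1}$.

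\begin{proof}[Proof of Theorem \ref{main}]
Rotating either of the two tangles produces the same mutant. So we may write $K=\overline Y\cup T$ and $K'=\overline Y\cup T'$, where $T$ is arborescent and $T'$ is a rotation of $T$. Both are rigid by Corollary \ref{arbrigid}. They have the same type, which differs from that of $Y$ because $K$ is a knot. The two diagrams have the same numbers of positive and of negative crossings, so the overall grading shifts agree.

Let $M$ and $M'$ be the reduced Bar-Natan complexes of $K$ and $K'$. Each is equivalent to the direct sum of one copy of $\kk[H]$, in homological degree zero \cite{Lee}, and of shifted pieces $\kk[H]\xrightarrow{H^n}\kk[H]$ with $n\geq1$. We call $n$ the \emph{length} of such a piece.

\smallskip\noindent\emph{Step 1: comparing curves.}
Let $J$ be any knot and $W'$ a curve of $Y\#J$. We claim that $H_*\Mor(W',C(T))$ and $H_*\Mor(W',C(T'))$ have the same bigraded dimension.

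It suffices to consider an unbalanced closed curve $W$ of $T$ whose counterpart in $T'$ is $W_{-1}$. Since $T$ is rigid, the bigraded dimension of $H_*\Mor(W',W_\mu)$ is generic at $\mu=1$. Since $T'$ is rigid, it is generic at $\mu=-1$. This proves the claim.

Let $P_n$ and $P'_n$ be the Poincar\'e polynomials of the homology of $M/H^n$ and $M'/H^n$. Up to a shift, $M/H^n$ is equivalent to $\Mor(\Cone(H^n\colon C(Y)\to C(Y)),C(T))$, and similarly for $M'$. Take for $J$ the trefoil, $K$ or $K'$. The claim then shows that $P_n=P_n'$ if $n=1$, and also if $n$ is the length of a piece of $M$ or $M'$.

\smallskip\noindent\emph{Step 2: recovering the complex.}
Let $u$ be the homological variable, $w=q^{-2}$, and $[n]=1+w+\dots+w^{n-1}$. Let $A_j$ be the Poincar\'e polynomial of the source generators of the pieces of length $j$ in $M$, and let $q^s$ be the degree of the free summand. Then
$$P_1=q^s+\sum_j(1+uw^{-j})A_j,\qquad P_n=[n]\,P_1-(1+u)\sum_{j<n}[n-j]\,A_j .$$
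The same formulas hold for $M'$, with $A_j'$ and $s'$.

Suppose that $j$ is minimal with $A_j\neq A_j'$. If a length greater than $j$ occurs in $M$ or $M'$, let $n$ be the least such length. Then
$$P_n-P_n'=-(1+u)[n-j](A_j-A_j')\neq0,$$
contradicting Step 1. Otherwise $P_1=P_1'$ reads $q^s-q^{s'}=(1+uw^{-j})(A_j'-A_j)$. Setting $u=-w^j$ gives $s=s'$, and then $A_j=A_j'$, again a contradiction.

Hence $A_j=A'_j$ for all $j$, and $P_1=P_1'$ gives $s=s'$. So $M\simeq M'$. Setting $H^2=0$ gives the statement about Khovanov homology.
\end{proof}

The universal coefficient theorem turns this into a statement over the integers.

\begin{Cor}\label{integral}
Let $K$ and $K'$ be as in Theorem \ref{main}. In each bidegree, their integral Khovanov homology groups have the same rank and, for every prime $\ell$, the same number of cyclic summands of order a power of $\ell$. In particular, they are isomorphic if neither contains an element of order the square of a prime.
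\end{Cor}

\begin{Ex}
Rational tangles are invariant under the three rotations. So exchanging two adjacent rational tangles in a Montesinos knot is a mutation on their sum. Thus, over any field, the Khovanov homology of a Montesinos knot does not depend on the order of its rational tangles. More generally, Theorem \ref{main} applies to any sequence of mutations on subtangles of an arborescent presentation of a knot.
\end{Ex}

\begin{Rem}
The proof of Theorem \ref{main} uses only that $T$ and $T'$ are rigid. It therefore shows where a counterexample over a field would have to come from. On each side of the Conway sphere, the tangle would need an unbalanced closed curve of the form described in Proposition \ref{geography}. We do not know whether any tangle has such a curve.
\end{Rem}

\end{document}
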